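\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\card}{card}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\HOrd}{\mathrm{H}^1\mathrm{Ord}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\Q_p}
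\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}_{\mathrm c}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}

\title{Parabolic induction and extensions between\\ irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over a finite extension $F$ of $\Qp$.
We reduce the computation of $\Ext^1$ between any two irreducible admissible mod $p$ representations of $G$ to the case of a Levi subgroup with one of the two representations supersingular, and to the cohomology of Steinberg representations in rank one.
No assumption is made on $G$, $F$ or $p$.
We also find the exact cokernel of parabolic induction on $\Ext^{[F:\Qp]}$ between supersingular representations.
This confirms a prediction of Hauseux and identifies all of its exceptions.
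Both results rest on a computation of the first boundary map of the Bruhat filtration.
\end{abstract}

\tableofcontents

\section{Introduction}

By the work of Abe, Henniart, Herzig and Vignéras (\cite{AHHV}), every irreducible admissible mod $p$ representation of a $p$-adic reductive group $G$ is obtained from a supersingular representation of a Levi subgroup, a generalised Steinberg representation and parabolic induction.
The representations met in the mod $p$ Langlands programme are often not semisimple, so one would like a similar description of the extensions between irreducible representations.

Hauseux (\cite{Ha2}) studied extensions between representations induced from supersingular ones.
When the base field is $\Qp$ and the two parabolic subgroups coincide, some extensions do not come from the Levi subgroup.
He bounded their number, and found it exactly for $G$ split with connected centre; distinct principal series of a split group are treated in \cite{Ha1}.
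Heyer's geometrical lemma (\cite{He2}) then gave the conjectured vanishing for parabolic subgroups which are not nested.
It also gave results up to the degree of the base field, with an exact answer in that degree when the inducing representations have distinct central characters.

For irreducible representations, besides the case of $\GL_2(\Qp)$ (\cite{Em,Pa}), there are results for generalised Steinberg representations (\cite{CDHN}), for extensions of a principal series by a constituent of another (\cite{Ha1}), and for two representations built from the same generalised Steinberg representation (\cite{HSS}).
Abe (\cite{Abe}) solved the analogous problem for pro-$p$ Iwahori Hecke algebras.

\medskip

In this article, we remove the remaining hypotheses from the computation for induced representations, and we then treat all pairs of irreducible representations.

\subsection*{Presentation of the results}

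Let $F/\Qp$ be an extension of degree $f$, $k$ a finite field of characteristic $p$, and $\omega:F^\times\to\Fp^\times$ the mod $p$ cyclotomic character.
Thus $\omega=1$ if and only if $F$ contains the $p$-th roots of unity.
Let $G$ be the group of $F$-points of a connected reductive $F$-group and $\Delta$ a basis of its relative root system.
Each $I\subseteq\Delta$ gives a standard parabolic subgroup $P_I=L_IN_I$.
Write $I^\perp$ for the set of simple roots orthogonal to $I$, $\Delta^1$ for the set of those whose root subgroup has dimension $1$ over $F$, and $I^{\perp,1}=I^\perp\cap\Delta^1$.
We induce from $P_I$; to pass to the convention of \cite{Ha2}, replace $\omega$ by $\omega^{-1}$.
As in \cite{Ha2}, supersingular representations are admissible and absolutely irreducible.

Let $\sigma$ be a supersingular representation of $L=L_I$ and $\alpha\in I^{\perp,1}$.
Then $\alpha$ is a character of $L$, the reflection $s_\alpha$ normalises $L$, and $\alpha^\vee(F^\times)$ is central in $L$.
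With $\sigma^\alpha$ the $s_\alpha$-conjugate of $\sigma$, put
\[ \theta_\alpha\sigma=\sigma^\alpha\otimes(\omega\circ\alpha). \]
We call $\alpha$ \emph{singular} if $\omega\neq1$ and $\alpha^\vee(x)$ acts on $\sigma$ by $\omega(x)$ for all $x\in F^\times$.
A pair $\{\alpha,\beta\}$ is \emph{exceptional} if $p=3$, the pair is a connected component of type $A_2$ of the set of singular roots, and the representation
$\sigma\otimes\left(\begin{smallmatrix}1&\lambda\circ(\alpha-\beta)\\0&1\end{smallmatrix}\right)$
is a split self-extension of $\sigma$ for every $\lambda\in\Hom(F^\times,k)$.
For a character $\sigma$, the last condition means that $(\alpha-\beta)(L)$ consists of cubes.

\begin{theo}[see \S\,\ref{ssec:ind}]\label{T1}
Let $\sigma,\sigma'$ be supersingular representations of $L=L_I$.
Let $m$ be the number of exceptional pairs if $\sigma'\cong\sigma$, and $0$ otherwise.
The cokernel of the injection
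\[ \Ext^f_L(\sigma,\sigma')\hookrightarrow\Ext^f_G(\Ind_{P_I}^G\sigma,\Ind_{P_I}^G\sigma') \]
has dimension
$\card\{\alpha\in I^{\perp,1}\text{ non-singular}\mid\sigma'\cong\theta_\alpha\sigma\}+m$.
\end{theo}

For $F=\Qp$, the first term is the value predicted in \cite[Remark 5.2.3]{Ha2} outside $p=2$ and certain exceptional cases.
The second term can be non-zero: the principal series of $\SL_3(\Q_3)$ induced from $\omega\circ(\alpha+\beta)$ has a $5$-dimensional space of self-extensions, of which $4$ dimensions come from the torus.

We turn to irreducible representations.
For $J\subseteq\Delta$, let $G'_J\subseteq L_J$ be the subgroup generated by the root subgroups, and put $Z'_\beta=L_\emptyset\cap G'_\beta$ for $\beta\in\Delta$.
Let $\Delta_\sigma$ be the set of $\beta\in\Delta\setminus I$ such that $Z'_\beta$ acts trivially on $\sigma$.
For $A\subseteq\Delta_\sigma$, let $\pi(\sigma,A)$ be the irreducible representation $I(P_I,\sigma,P_{I\cup A})$ of \cite{AHHV}; we write $\pi_J(\sigma,A)$ for its analogue for $L_J$.
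After a finite extension of $k$, every absolutely irreducible admissible representation of $G$ has this form (\cite{AHHV,HV}).

Let $\sigma,\sigma'$ be supersingular representations of $L_I,L_{I'}$, and put
\[ \pi=\pi(\sigma,A),\quad\pi'=\pi(\sigma',A'),\quad B=\Delta_\sigma\setminus A,\quad B'=\Delta_{\sigma'}\setminus A',\quad D=A\cap B'. \]

\begin{theo}[see \S\,\ref{ssec:distinct}]\label{T2}
Assume $I\neq I'$.
Then $\Ext^1_G(\pi,\pi')=0$ unless one of $I,I'$ contains the other, $D=\emptyset$, $B\subseteq B'\cup I'$ and $A'\subseteq A\cup I$.
When these conditions hold,
\[ \Ext^1_G(\pi,\pi')\cong\begin{cases}
\Ext^1_{L_I}(\sigma,\pi_I(\sigma',A'\cap I))&\text{if }I'\subset I,\\
\Ext^1_{L_{I'}}(\pi_{I'}(\sigma,A\cap I'),\sigma')&\text{if }I\subset I'.
\end{cases} \]
\end{theo}

Now assume $I=I'$.
We call $\alpha\in I^{\perp,1}$ a \emph{linking root} if $F=\Qp$,
\[ \sigma'\cong\theta_\alpha\sigma,\qquad\alpha\notin A\cup B',\qquad A\cap\alpha^\perp=A'\cap\alpha^\perp, \]
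and no neighbour of $\alpha$ in the Dynkin diagram lies in $B\cup A'$.
If there is no singular linking root, put $\nu=0$.
Otherwise $D$ consists of neighbours of such a root, and we define $\nu$ as follows.
\begin{itemize}
\item If $D=\emptyset$, then $\nu$ is the number of exceptional pairs of linking roots.
\item If $D=\{\beta\}$, then $\nu=1$ if $\alpha(Z'_\beta)\subseteq(\Qp^\times)^p$ for some singular linking root $\alpha$, and $\nu=0$ if not. This condition forces $p=3$ and $\{\alpha,\beta\}$ to be of type $G_2$.
\item If $\card D=2$, then $\nu=0$. If $\card D=3$, then $\nu=1$.
\end{itemize}

\begin{theo}[see \S\,\ref{ssec:equal}]\label{T3}
Assume $I=I'$ and put $L=L_I$.
The space $\Ext^1_G(\pi,\pi')$ has a filtration with the following three graded pieces.
\begin{enumerate}
\item The first is $k$ if $\sigma'\cong\sigma$ and $A'=A\sqcup\{\beta\}$ for some $\beta$, and $0$ otherwise.
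\item The second is $0$ unless $B\subseteq B'$, $A'\subseteq A$ and $\card D\leq1$. Under these conditions, it is
\begin{itemize}
\item the subspace of $\Ext^1_L(\sigma,\sigma')$ of extensions on which $Z'_\beta$ acts trivially for all $\beta\in B\cup A'$, if $D=\emptyset$;
\item $\Hom_L(\sigma,\sigma'\otimes\Hc^1(G'_\beta,\St_\beta))$, with $\St_\beta$ the Steinberg representation, if $D=\{\beta\}$.
\end{itemize}
\item The third has dimension $\card\{\text{non-singular linking roots}\}+\nu$.
\end{enumerate}
\end{theo}

For $I=\emptyset$ and $\sigma=\sigma'=1$ no root is singular, and we obtain the following statement on generalised Steinberg representations.

\begin{coro}
Let $A,A'\subseteq\Delta$ differ in at least two elements.
Then $\Ext^1_G(\pi(1,A),\pi(1,A'))$ is one-dimensional if $F=\Qp$, $A'\setminus A=\{\alpha\}$ with $\alpha\in\Delta^1$ and $\omega\circ\alpha=1$, and $A\setminus A'$ is the set of neighbours of $\alpha$.
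It is zero otherwise.
\end{coro}

The vanishing for $p\geq5$ is proved in \cite{CDHN}.
The groups $\GL_3(\Q_2)$ and $\mathrm{Sp}_4(\Q_3)$ show that it fails for both smaller primes.

We do not compute the groups $\Ext^1$ with a supersingular argument which remain in Theorems \ref{T2} and \ref{T3}, as supersingular representations are themselves unknown in general.
Nor do we treat higher extensions between irreducible representations.

\subsection*{Strategy of proof}

The Bruhat filtration, used as in \cite{Ha2,He2}, identifies the cokernel in Theorem \ref{T1} with the kernel of a boundary map with values in $\Ext^{f+1}_L(\sigma,\sigma')$.
Our main point is to compute this map.
Its component at $\alpha$ vanishes unless $\alpha$ is singular, and it is then the pull-back by $\alpha$ of a generator of $\Hc^{f+1}(F^\times,k)$.
We find the relations between these classes by contracting them with central elements.

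We then resolve $\pi$ and $\pi'$ by induced representations, as is customary for generalised Steinberg representations (cf.\ \cite{CDHN}).
The closed Bruhat cells account for Theorem \ref{T2} and for the first two pieces in Theorem \ref{T3}.
The third piece is found by following the boundary map through the resolutions.

\subsection*{Notation and terminology}

Representations are smooth and over $k$, and homomorphisms of groups are continuous.
The groups $\Ext^n_H$ and $\Hc^n(H,-)=\Ext^n_H(k,-)$ are computed among all smooth representations.
In degree $1$ this agrees with the admissible category, which is stable under extensions.
We view classes of degree $n$ as morphisms $V\to V'[n]$ in the derived category.
A class $y\in\Hc^n(H,k)$ gives $y\cdot\id\in\Ext^n_H(V,V)$.
We write $\Cc(X)$ for the space of locally constant compactly supported functions $X\to k$.

We abbreviate $J\cup\{\beta\}$ to $J+\beta$ and $\{\beta\}$ to $\beta$.
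For $K\subseteq J$ we put $i_K^J=\Ind_{P_K}^{P_J}$ and $i_K=i_K^\Delta$, representations of Levi subgroups being inflated.
These functors are exact, so Frobenius reciprocity holds for all $\Ext^n$.
Opposite unipotent radicals are written $N_J^-$.
The components of $J$ are those of its Dynkin diagram.
If $E$ is a union of components of $J$, then $G'_E$ is normal in $L_J$ and commutes with $G'_{J\setminus E}$.
The group $G'_E$ is the image of the $F$-points of a simply connected semisimple group without anisotropic factor (\cite[II.4]{AHHV}).
Hence it is perfect and compactly generated, and $\beta^\vee(F^\times)\subseteq Z'_\beta$, with equality if $\beta\in\Delta^1$.

\numberwithin{theo}{subsection}

\section{Preliminaries}

This section collects our tools.
In \S\,\ref{ssec:jac} and \S\,\ref{ssec:irr}, we state the known results that we use.
In \S\,\ref{ssec:st}, we prove three lemmas on Steinberg representations.

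\subsection{Derived Jacquet functors}\label{ssec:jac}

Let $N$ be a closed normal unipotent subgroup of a $p$-adic Lie group $H$.
On derived categories, inflation from $H/N$ to $H$ has a left adjoint $\LL(N,-)$.
It has the following properties (\cite[\S\,3]{He1}, \cite[\S\,2.2]{He2}).
\begin{itemize}
\item[(L1)] For a representation $V$, the complex $\LL(N,V)$ lies in degrees $\leq0$. Its cohomology in degree $0$ is $V_N$, and that in degree $-1$ is written $\Hc_1(N,V)$. The functor commutes with restriction to, and compact induction from, closed subgroups containing $N$, and with tensoring by complexes inflated from $H/N$. Moreover $\LL(N,k)=k$, and $\LL(N,\Cc(N))$ is a shifted character.
\item[(L2)] Let $H'$ be a closed normal subgroup with $H'N$ closed and $H'\cap N$ unipotent. If $H'$ acts trivially on $V$, then $\LL(N,V)$ is the inflation of $\LL(H'N/H',V)$.
\end{itemize}

Let $J,J'\subseteq\Delta$ and let $\tau$ be a representation of $L_J$.
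For $\Omega\subseteq G$ locally closed and left $P_J$-invariant, put $\tau_\Omega=\cind_{P_J}^\Omega\tau$.
Let $w$ be an element of the Weyl group of minimal length among those representing $P_JwP_{J'}$, and $d_w=\dim_F(N_\emptyset\cap w^{-1}N_\emptyset^-w)$.
The geometrical lemma (\cite[Theorem A]{He2}) computes the contribution of this cell:
\begin{equation}\label{geom}
\LL(N_{J'},\tau_{P_JwP_{J'}})\cong i^{J'}_{J'\cap w^{-1}J}\bigl(\LL(N_{J\cap wJ'},\tau)^w\otimes\delta_w\bigr)[fd_w].
\end{equation}
Here $\delta_w$ is a character, equal to $\omega\circ\alpha$ if $w=s_\alpha$ with $\alpha\in\Delta^1$ (see also \cite[\S\,4.3]{Ha2}).

\begin{lemm}\label{lem:ind}
Let $K=J\cap J'$, let $V$ be a representation of $P_K$ trivial on $N_J$, and $\tau'$ a representation of $L_{J'}$.
The unit $V\to\LL(N_K,V)$ induces isomorphisms
\[ \Ext^n_{L_{J'}}(i_K^{J'}\LL(N_K,V),\tau')\cong\Ext^n_{P_{J'}}(i_K^{J'}V,\tau'). \]
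\end{lemm}

\begin{proof}
We have $N_K=N_JN_{J'}$.
By (L2), $\LL(N_{J'},V)$ is inflated from $L_K$, so it equals $\LL(N_K,V)$.
By (L1), $\LL(N_{J'},-)$ commutes with $i_K^{J'}$.
\end{proof}

\subsection{Irreducible representations}\label{ssec:irr}

If $E$ is a union of components of $J$, let $\St_E$ be the quotient of $i_{J\setminus E}^J1$ by the sum of the $i_{(J\setminus E)+\beta}^J1$ for $\beta\in E$.
It is trivial on $G'_{J\setminus E}$ and absolutely irreducible under $G'_E$ (\cite{Ly}).
The functions supported in the big cell give an isomorphism (\cite[\S\,3]{BS})
\begin{equation}\label{bigcell}
\Cc(N_\emptyset^-\cap L_E)\xrightarrow{\ \sim\ }\St_E .
\end{equation}

The functor $i_K^J$ from representations of $L_K$ to those of $L_J$ has a right adjoint $\RR_K$.
On admissible representations it is the functor of ordinary parts for the opposite parabolic subgroup (\cite[Corollary 4.13]{AHV}).
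For admissible $V$ and $\tau$, there is an exact sequence (\cite[(3.7.6)]{Em})
\begin{equation}\label{emerton}
0\to\Ext^1_{L_K}(V,\RR_K\tau)\to\Ext^1_{L_J}(i_K^JV,\tau)\to\Hom_{L_K}(V,\HOrd\,\tau).
\end{equation}
Here $\HOrd\,\tau$ is the localisation of $\Hc^1(N_0,\tau)$ at the Hecke action of a central element of $L_K$, for a compact open subgroup $N_0$ of $N_K^-\cap L_J$.
A representation $\tau$ of $L_J$ is \emph{left} (resp.\ \emph{right}) \emph{cuspidal} if $\tau_{N_K}=0$ (resp.\ $\RR_K\tau=0$) for all $K\subsetneq J$.

For $\beta\in I^\perp$, a representation of $L_I$ extends to a representation of $L_{I+\beta}=L_IG'_\beta$ trivial on $G'_\beta$ if and only if it is trivial on $Z'_\beta$ (\cite[II.7]{AHHV}).
Let $\sigma$ be a supersingular representation of $L_I$.
Then $\Delta_\sigma\subseteq I^\perp$.
For $S\subseteq\Delta_\sigma$, write $e(\sigma)$ for the extension of $\sigma$ to $L_{I\cup S}$, and put
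\[ V_\sigma(S)=i_{I\cup S}\,e(\sigma),\qquad W_\sigma(S)=i_{I\cup S}(e(\sigma)\otimes\St_S). \]
These are a subrepresentation and a quotient of $i_I\sigma$ respectively.
We use the following results of \cite{AHHV} and \cite[Theorems 1.1, 3.1 and 3.2]{AHV}.
They descend from $\overline{\mathbb F}_p$ to $k$, because the functors involved commute with extension of scalars.
\begin{itemize}
\item[(I1)] The representation $i_I\sigma$ is multiplicity free, with constituents $\pi(\sigma,A)$ for $A\subseteq\Delta_\sigma$. Those of $V_\sigma(S)$ are given by $A\supseteq S$, and those of $W_\sigma(S)$ by $A\cap S=\emptyset$. The representation $\pi(\sigma,A)$ determines $I$, $\sigma$ and $A$.
\item[(I2)] The representation $e(\sigma)$ of $L_{I\cup S}$ is right cuspidal. For $K\subseteq I\cup S$, the group $N_K$ acts trivially on it if $I\subseteq K$, and $e(\sigma)_{N_K}=0$ otherwise.
\item[(I3)] The representation $e(\sigma)\otimes\St_S$ is irreducible and left cuspidal. Its image under $\RR_K$ is $e(\sigma)\otimes\St_{K\setminus I}$ if $I\subseteq K$, and $0$ otherwise.
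\end{itemize}

\subsection{Steinberg representations}\label{ssec:st}

In the first two lemmas, $J=I\cup S$ with $S\subseteq\Delta_\sigma$.

\begin{lemm}\label{lem:st}
For $I\subseteq K\subseteq J$, put $\tau_K=e(\sigma)\otimes\St_{K\setminus I}$, and let $V$ be a representation of $L_K$.
The map
\[ \Ext^n_{L_K}(V,\tau_K)\to\Ext^n_{L_J}(i_K^JV,\tau_J) \]
induced by $i_K^J$ and the surjection $i_K^J\tau_K\to\tau_J$ is injective for all $n$.
It is bijective for $n=0$, and for $n=1$ if $V$ is admissible.
\end{lemm}

\begin{proof}
Put $N=N_K^-\cap L_J$.
The functions supported in the big cell form an $L_KN$-subrepresentation $\Cc(N)\otimes V$ of $i_K^JV$, functorially in $V$.
By \eqref{bigcell}, $\Cc(N)\otimes\tau_K$ maps isomorphically onto $\tau_J$.
So the image of a class $x$, restricted to $L_KN$ and pulled back to $\Cc(N)\otimes V$, is $\id\otimes x$.
By (L1), applying $\LL(N,-)$ returns $x$ up to a twist and a shift.
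This proves injectivity.

By (I3), the surjection identifies $\tau_K$ with $\RR_K\tau_J$, which settles $n=0$.
As a representation of $N$, $\tau_J$ is a direct sum of copies of $\Cc(N)$.
Hence $\HOrd\,\tau_J=0$, and \eqref{emerton} settles $n=1$.
\end{proof}

\begin{lemm}\label{lem:isotypic}
Let $E\neq\emptyset$ be a union of components of $J$, and $V$ a $k[L_J]$-module trivial on $G'_E$.
Then $\Hom_{L_J}(e(\sigma),V\otimes\St_E)=0$.
\end{lemm}

\begin{proof}
Since $\St_E$ is absolutely irreducible under $G'_E$, the image of a non-zero map is $V_0\otimes\St_E$ for a submodule $V_0\subseteq V$, which is necessarily smooth.
Then $e(\sigma)$ is a quotient of $i^J_{J\setminus E}V_0$, contrary to (I2).
\end{proof}

If a compactly generated group $\Gamma$ acts trivially on $V_0$, then
\begin{equation}\label{tensor}
\Hc^1(\Gamma,V_0\otimes V)=V_0\otimes\Hc^1(\Gamma,V),
\end{equation}
because a locally constant cocycle takes finitely many values on a compact generating set.
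The first cohomology of Steinberg representations is studied in \cite[\S\,2]{CDHN}.
We give a short proof, valid for all $p$, of the vanishing that we need.

\begin{lemm}\label{lem:H1}
Let $J\subseteq\Delta$, let $E$ be a union of components of $J$, and $H=G'_E$.
\begin{enumerate}
\item If $V,V'$ are representations of $L_J$ with $V^H=V$ and $V'^H=0$, then
$\Ext^1_{L_J}(V,V')\cong\Hom_{L_J}(V,\Hc^1(H,V'))$.
\item If $\card E\geq2$, then $\Hc^1(H,\St_E)=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
We prove (i).
Send an extension $\Ec$ to its connecting map in $H$-cohomology.
If that map is zero, then $\Ec^H$ splits $\Ec$.
Conversely, the space of $1$-cocycles of $H$ in $V'$ is an extension of $\Hc^1(H,V')$ by $V'$ whose connecting map is the identity, and we can pull it back to $V$.
This space is a smooth representation of $L_J$.
Indeed, a cocycle is fixed by an open subgroup of $H$ and, by compact generation, by an open subgroup of the centraliser of $H$; their product is open in $L_J$.

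We prove (ii).
Choose $\beta\in E$ and write $N_\emptyset^-\cap L_E=U\ltimes N$, with $U=N_\emptyset^-\cap L_\beta$ and $N=N_\beta^-\cap L_E\neq1$.
Choose $z\in H$ central in $L_\beta$ and strictly contracting $N$, for instance the value at $p$ of the sum of the coroots of the reduced roots in $N$.
The group $\Gamma=N\rtimes z^\Z$ is compactly generated and normalised by $U$.
By \eqref{bigcell}, $\St_E\cong\Cc(U)\otimes\Cc(N)$, where $\Gamma$ acts on the second factor only and $U$ acts diagonally.
By \eqref{tensor},
\[ \Hc^1(\Gamma,\St_E)=\Cc(U)\otimes\Hc^1(\Gamma,\Cc(N)). \]
This space has no non-zero $U$-invariant vector, since $\Cc(U)$ has no non-zero finite-dimensional $U$-stable subspace.
Therefore any $H$-extension $\Ec$ of $k$ by $\St_E$ contains a $\Gamma$-fixed lift $v$ of $1$.
Being smooth and fixed by $z$, the vector $v$ is also fixed by $N_\beta\cap L_E$.
This group and $N$ generate a normal subgroup $H_1$ of $H$, and $\St_E^{H_1}\subseteq\St_E^N=0$.
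So $kv=\Ec^{H_1}$ is $H$-stable, and $\Ec$ splits.
\end{proof}

\section{The first boundary map}

This section leads to Theorem \ref{T1}.
In \S\,\ref{ssec:gl2}, we compute a cohomology class attached to a principal series of $\GL_2(F)$.
In \S\,\ref{ssec:rk1}, we show that it governs the Bruhat filtration of any group.
In \S\,\ref{ssec:ind}, we find the relations between its pull-backs.

\subsection{The case of \texorpdfstring{$\GL_2$}{GL2}}\label{ssec:gl2}

Let $Q=F^\times\ltimes F$ be the group of matrices $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)$, which we also view as a Borel subgroup of $\PGL_2(F)$.
For a character $\psi$ of $F^\times$, let $\Ic(\psi)$ be the representation of $\GL_2(F)$ induced from the character $\psi\otimes1$ of the upper triangular subgroup.
To $h\in\Ic(\psi)$ attach the function
$\varphi(x)=h\left(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\right)$ on $F$.
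Then $\varphi(x)=\psi(x)^{-1}h(1)$ for $|x|$ large, and $Q$ acts by $\varphi(x)\mapsto\varphi((x+b)/a)$.
We get an exact sequence of representations of $Q$
\begin{equation}\label{basic}
0\to\Cc(F)\to\Ic(\psi)\to\psi\to0.
\end{equation}
By \eqref{geom}, $\LL(F,\Cc(F))\cong\omega[f]$.
Let $\int:\Cc(F)\to\omega[f]$ be the unit of adjunction.
Its product with the class of \eqref{basic} is an element
\[ \kappa(\psi)\in\Ext^{f+1}_Q(\psi,\omega)=\Ext^{f+1}_{F^\times}(\psi,\omega), \]
which vanishes if and only if $\int$ extends to $\Ic(\psi)$.

\begin{prop}\label{prop:kappa}
We have $\kappa(\psi)\neq0$ if and only if $\psi=\omega\neq1$.
\end{prop}

\begin{proof}
If $\psi\neq\omega$, then $\Ext^\bullet_{F^\times}(\psi,\omega)=0$, since $F^\times$ is commutative.
If $\psi=1$, the constant functions split \eqref{basic}.
Assume $\psi=\omega\neq1$.

Let $\Oc$ be the ring of integers of $F$ and $X=1+p^2\Oc$.
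Let $H\subset Q$ be the subgroup defined by $a\in X$ and $b\in p^2\Oc$.
It acts on $X$ by $x\mapsto ax-b$.
Let $N_0$, $T_0$ and $H_1$ be its subgroups of translations, of homotheties, and of elements fixing $1$.
The group $H$ is uniform, and these three subgroups map onto the two axes and the diagonal of $H/H^p=(\Oc/p)^2$.
Let $\xi\in\Hc^f(H,k)$ be the composite of $\int$ with the map $k\to\Cc(F)$ sending $1$ to the characteristic function $1_X$.

We first show that $\xi\neq0$.
As a representation of $F$, $\Cc(F)$ is compactly induced from the representation $\Cc(X)$ of $N_0$.
By (L1) and adjunction, $\Ext^f_F(\Cc(F),k)=\Ext^f_{N_0}(\Cc(X),k)$ is a line spanned by $\int$.
Its pull-back map to the line $\Hc^f(N_0,k)$ is surjective, since $N_0\cong\Z_p^f$ has cohomological dimension $f$.
Thus $\xi|_{N_0}\neq0$.

Next we show that $\xi|_{T_0}\neq0$.
Let $M\subset\Hc^1(H,k)$ be the $f$-dimensional space of homomorphisms trivial on $H_1$.
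It maps to zero in $\Hc^1(H,\Cc(X))=\Hc^1(H_1,k)$, so $\xi\cup M=0$.
By Lazard's theorem (\cite[V.2.2]{La}), $\Hc^\bullet(H,k)$ is the exterior algebra on $\Hc^1(H,k)$.
Hence $\xi$ spans $\bigwedge^fM$.
As $M$ restricts isomorphically onto $\Hc^1(T_0,k)$, the claim follows.

Finally, restrict \eqref{basic} to $F^\times$ and twist it by $\omega^{-1}$.
The function $\varphi_0=\omega^{-1}1_{|x|\geq1}$ is then an $\Oc^\times$-fixed lift of $1$.
For a uniformiser $\varpi$, we have
\[ \varphi_1:=(1-\varpi^{-1})\varphi_0=\omega^{-1}1_{\Oc^\times}=\sum_{a\in\Oc^\times/T_0}a\cdot1_X. \]
So the twisted sequence is the push-out along $\varphi_1$ of
\[ 0\to k[F^\times/\Oc^\times]\xrightarrow{1-\varpi^{-1}}k[F^\times/\Oc^\times]\to k\to0, \]
and $\kappa(\omega)$ is the image of $\int\circ\,\varphi_1$ under the connecting map $\Hc^f(\Oc^\times,k)\to\Hc^{f+1}(F^\times,k)$.
That map is injective, because $\varpi$ acts trivially on its source.
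By the formula for $\varphi_1$, the class $\int\circ\,\varphi_1$ is the corestriction of $\xi|_{T_0}$.
Since $\omega\neq1$, the group $\Oc^\times$ is the product of $\Z_p^f$ and a finite group of order prime to $p$.
Corestriction in the top degree $f$ is therefore a surjection between lines, and $\kappa(\omega)\neq0$.
\end{proof}

When $\omega\neq1$, fix a basis $\lambda_0,\dots,\lambda_f$ of $\Hom(F^\times,\Fp)$ and elements $x_0,\dots,x_f\in F^\times$ with $\lambda_i(x_j)=\delta_{ij}$.
The ring $\Hc^\bullet(F^\times,k)$ is the exterior algebra on the $\lambda_i$.
After rescaling $\int$, we may thus assume that $\kappa(\omega)$ is
\[ c=\lambda_0\cup\dots\cup\lambda_f. \]

\begin{lemm}\label{lem:t}
Assume $F=\Qp$ and $\kappa(\psi)=0$.
There is a class $t_\psi\in\Ext^1_Q(\Ic(\psi),\omega)$ extending $\int$ with the following properties.
\begin{enumerate}
\item If $\psi=1$, then $t_\psi$ vanishes on the constant functions.
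\item If $\psi=\omega^2$, then $t_\psi\otimes\omega^{-1}$ is the restriction of a class in $\Ext^1_{\PGL_2(\Qp)}(\Ic(\psi)\otimes(\omega^{-1}\circ\det),k)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We can achieve (i) because $\Ic(1)=k\oplus\Cc(F)$.
Assume $\psi=\omega^2$ and put $H=\PGL_2(\Qp)$, so that the representation in (ii) is $\Ind_Q^H\omega$.
A class in
\[ \Ext^1_Q(\Ind_Q^H\omega,k)=\Ext^1_H(\Ind_Q^H\omega,\Ind_Q^H1) \]
is a restriction from $H$ if and only if it dies in $\Ext^1_H(\Ind_Q^H\omega,\St)$.
By Lemma \ref{lem:st}, the classes pulled back from $\Ext^1_Q(\omega,k)$ map onto the latter group.
They vanish on $\Cc(F)$, so adding one of them achieves (ii).
If $p\neq2$, they are zero, and (i) is preserved.

If $p=2$, then $\psi=\omega=1$, and we show that (ii) implies (i).
Let $\Ec$ be an $H$-extension of $\Cc(\mathbb P^1(\Q_2))$ by $k$, and let $v\in\Ec$ lift $1_{\Z_2}$.
The involution $\Pi=\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)\in H$ exchanges $\Z_2$ and its complement.
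So $v+\Pi v$ is a $\Pi$-fixed lift of the constant function $1$.
For $u\in\mathrm{diag}(\Z_2^\times,1)$, we have $uv=v+h(u)$ for a homomorphism $h$ to $k$, and $u\Pi v=\Pi u^{-1}v=\Pi v-h(u)$.
Hence $u$ fixes $v+\Pi v$.
Now $H$ moves this vector through a homomorphism to $k$, which factors through the determinant modulo squares.
Since $\Z_2^\times$ and $\det\Pi$ generate $\Q_2^\times$, this homomorphism is zero.
\end{proof}

\subsection{Reduction to rank one}\label{ssec:rk1}

Let $\tau,\tau'$ be representations of $L_J,L_{J'}$.
The subset $P_JP_{J'}$ is closed in $G$, and $\tau_{P_JP_{J'}}=i_{J\cap J'}^{J'}\tau$.
Put
\begin{gather*}
X^n=\Ext^n_G(i_J\tau,i_{J'}\tau')=\Ext^n_{P_{J'}}(i_J\tau,\tau'),\\
C^n=\Ext^n_{P_{J'}}(\tau_{P_JP_{J'}},\tau'),\qquad O^n=\Ext^n_{P_{J'}}(\tau_{G\setminus P_JP_{J'}},\tau').
\end{gather*}
The cells with $d_w=1$ are the $P_Js_\alpha P_{J'}$ for $\alpha\in\Delta^1\setminus(J\cup J')$, and they are closed in $G\setminus P_JP_{J'}$.
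By \eqref{geom}, the other cells of this open set contribute only in degrees $\geq2f$.
Hence $O^n=0$ for $n<f$, and we have an exact sequence
\begin{equation}\label{les}
0\to C^f\to X^f\to O^f\xrightarrow{\ \partial\ }C^{f+1}.
\end{equation}
Moreover $O^f$ is the direct sum, over these $\alpha$, of the spaces
\begin{equation}\label{Oalpha}
O_\alpha=\Ext^f_{P_{J'}}(\tau_{P_Js_\alpha P_{J'}},\tau')\cong\Hom_{L_{K_\alpha}}\bigl(\theta_\alpha(\tau_{N_{K_\alpha}}),\RR_{K_\alpha}\tau'\bigr),
\end{equation}
where $K_\alpha=J\cap J'\cap\alpha^\perp$.

Let $\alpha\in\Delta^1$ and $J\subseteq\alpha^\perp$.
The simple factor of $L_{J+\alpha}$ attached to $\alpha$ is split of type $A_1$.
It gives a homomorphism $\SL_2(F)\to L_{J+\alpha}$ and, by conjugation, a homomorphism $q:P_{J+\alpha}\to\PGL_2(F)$.
The latter maps $P_J$ to $Q$, and $l\in L_J$ to $\mathrm{diag}(\alpha(l),1)$.
The next lemma is a variant of a twisting construction of Abe given in \cite[\S\,5.1]{Ha2}.

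\begin{lemm}\label{lem:rk1}
Let $\tau$ be a representation of $L_J$ on which $\alpha^\vee(F^\times)$ acts by a character $\psi$ of $F^\times$.
Then $\tau^\alpha=\tau\otimes(\psi^{-1}\circ\alpha)$, and the sequence of representations of $P_J$
\[ 0\to\tau_{P_Js_\alpha P_J}\to i_J^{J+\alpha}\tau\to\tau\to0 \]
is the tensor product of $\tau^\alpha$ with the pull-back of \eqref{basic} by $q$.
\end{lemm}

\begin{proof}
Let $n$ and $u(x)$ be the images in $L_{J+\alpha}$ of the two matrices used to define $\varphi$.
For $l\in L_J$ we have $lnl^{-1}=\alpha^\vee(\alpha(l))n$, so $nln^{-1}=\alpha^\vee(\alpha(l))^{-1}l$.
This gives the first assertion.
Attach to $h\in i_J^{J+\alpha}\tau$ the function $\varphi(x)=h(nu(x))$.
As for $\GL_2$, we obtain exactly the locally constant functions $F\to\tau$ which equal $\psi(x)^{-1}v$ for $|x|$ large, where $v=h(1)$.
The group $N_{J+\alpha}$ acts trivially, $u(b)$ acts by translation, and $(l\varphi)(x)=\tau^\alpha(l)\varphi(x/\alpha(l))$.
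\end{proof}

By (L1) and (L2), the morphism $\int_\alpha=\id\otimes q^*\!\int$ identifies $\LL(N_J,\tau_{P_Js_\alpha P_J})$ with $\theta_\alpha\tau[f]$.
Its product with the class of the sequence in the lemma is $\id\otimes\alpha^*\kappa(\psi)$.
If $\tau=e(\sigma)$, restriction of functions from $P_{J+\alpha}$ to $P_{I+\alpha}$ identifies all these objects, restricted to $P_I$, with those attached to $\sigma$.

The lemma also shows that $\theta_\alpha\sigma=\sigma\otimes(\omega\psi^{-1}\circ\alpha)$.
Thus $\alpha^\vee(F^\times)$ acts on $\theta_\alpha\sigma$ by $\omega^2\psi^{-1}$, we have $\theta_\alpha\sigma=\sigma$ if $\alpha$ is singular, and
\begin{equation}\label{sameperp}
\Delta_{\theta_\alpha\sigma}\cap\alpha^\perp=\Delta_\sigma\cap\alpha^\perp.
\end{equation}

\subsection{Extensions between induced representations}\label{ssec:ind}

Take $J=J'=I$, and let $\tau=\sigma$ and $\tau'=\sigma'$ be supersingular representations of $L=L_I$.
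If they are isomorphic, we assume that they are equal.
Then $C^n=\Ext^n_L(\sigma,\sigma')$, and $C^n\to X^n$ is induced by $i_I$.
Put
\[ R_0=\{\alpha\in I^{\perp,1}\mid\sigma'\cong\theta_\alpha\sigma\}. \]
For $\alpha\in R_0$, fix an isomorphism $\theta_\alpha\sigma\to\sigma'$, the identity if $\alpha$ is singular, and let $e_\alpha\in O_\alpha$ be its composite with $\int_\alpha$.
By \eqref{Oalpha} and left cuspidality, the $e_\alpha$ form a basis of $O^f$.
We can compute $\partial e_\alpha$ on the quotient $i_I^{I+\alpha}\sigma$ of $i_I\sigma$.
By Lemma \ref{lem:rk1} and Proposition \ref{prop:kappa}, up to a sign independent of $\alpha$,
\begin{equation}\label{boundary}
\partial e_\alpha=\begin{cases}\alpha^*c\cdot\id&\text{if $\alpha$ is singular,}\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $z$ be a central element of a group $H$, acting by a scalar on a representation $V$.
Pull-back along $\Z\times H\to H$, $(j,h)\mapsto z^jh$, followed by the Künneth projection, defines the \emph{contraction}
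\[ \iota_z:\Ext^n_H(V,V)\to\Ext^{n-1}_H(V,V). \]
It commutes with restriction to closed subgroups containing $z$.
A class $h\in\Hom(H,k)$ pulls back to $h$ plus $h(z)$ times the generator of $\Hc^1(\Z,k)$.
So on classes $(h_1\cup\dots\cup h_n)\cdot\id$, the map $\iota_z$ is the usual interior product with $z$.

\begin{prop}\label{prop:relations}
Let $\Sigma$ be the set of singular roots of $\sigma$.
The linear relations between the classes $\alpha^*c\cdot\id\in\Ext_L^{f+1}(\sigma,\sigma)$, $\alpha\in\Sigma$, have as a basis the relations $\alpha^*c\cdot\id=\beta^*c\cdot\id$ for the exceptional pairs $\{\alpha,\beta\}$.
\end{prop}

\begin{proof}
We may assume $\Sigma\neq\emptyset$, so that $p$ is odd.
The class $\alpha^*c-\beta^*c$ lies in the ideal generated by the $\lambda_j\circ(\alpha-\beta)$.
So each exceptional pair gives a relation, and these are independent since the pairs are disjoint.

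Conversely, suppose $\sum a_\gamma\gamma^*c\cdot\id=0$.
Let $\mu_0,\dots,\mu_f$ be integral combinations of coroots of elements of $\Sigma$.
Contracting with $\mu_0(x_0),\dots,\mu_f(x_f)$ gives
\begin{equation}\label{multi}
\sum_{\gamma\in\Sigma}a_\gamma\prod_{i=0}^f\langle\gamma,\mu_i\rangle=0.
\end{equation}
Suppose that $\alpha$ has two neighbours $\beta,\beta'$ in $\Sigma$.
Take $\mu_0=\beta^\vee$, $\mu_1=\beta'^\vee$ and $\mu_i=\alpha^\vee$ for $i\geq2$.
Only $\alpha$ contributes, and its coefficient is a power of $2$, so $a_\alpha=0$.
Taking all $\mu_i=\alpha^\vee$ now gives $a_\alpha=0$ if $\alpha$ is isolated in $\Sigma$, or is an end of a component with at least three elements.

There remain the components $\{\alpha,\beta\}$ with two elements.
If the Cartan matrix is invertible mod $p$, then \eqref{multi} gives $a_\alpha=a_\beta=0$.
If not, the type is $A_2$ and $p=3$.
Then $\langle\alpha,\alpha^\vee\rangle=\langle\beta,\alpha^\vee\rangle=-1$ in $k$, and \eqref{multi} gives $a_\beta=-a_\alpha$.
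Contracting the relation with the $\alpha^\vee(x_i)$ for $i\neq j$ gives $a_\alpha(\lambda_j\circ(\alpha-\beta))\cdot\id=0$, for each $j$.
So $a_\alpha=0$ unless the pair is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{les}, the cokernel is $\ker\partial$.
A singular root lies in $R_0$ if and only if $\sigma'\cong\sigma$.
The result follows from \eqref{boundary} and Proposition \ref{prop:relations}.
\end{proof}

\section{Application to irreducible representations}

We now prove Theorems \ref{T2} and \ref{T3}, whose notation we keep.
In \S\,\ref{ssec:double}, we express $\Ext^1_G(\pi,\pi')$ through the sequences \eqref{les}.
We treat the case $I\neq I'$ in \S\,\ref{ssec:distinct} and the case $I=I'$ in \S\,\ref{ssec:equal}.

\subsection{A double complex}\label{ssec:double}

To a pair $(S,T)$ with $S\subseteq\Delta_\sigma$ and $T\subseteq\Delta_{\sigma'}$ we attach
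\[ J=I\cup S,\quad J'=I'\cup T,\quad K=J\cap J',\quad\tau=e(\sigma),\quad\tau'=e(\sigma')\otimes\St_T, \]
and the corresponding spaces $C^n(S,T)$, $X^n(S,T)$, $O^n(S,T)$ of \S\,\ref{ssec:rk1}.
Thus
\[ X^n(S,T)=\Ext^n_G(V_\sigma(S),W_{\sigma'}(T)). \]
Let $S\subseteq S_1$ and $T\subseteq T_1$.
The inclusion $V_\sigma(S_1)\to V_\sigma(S)$ sends functions vanishing on $P_{J_1}P_{J'_1}$ to functions vanishing on $P_JP_{J'}$.
Together with Frobenius reciprocity and the surjection $i_{J'}^{J'_1}\tau'\to\tau'_1$, it gives a morphism from the sequence \eqref{les} for $(S,T)$ to that for $(S_1,T_1)$.
These \emph{transition maps} are compatible with composition.

When $I=I'$, put
\[ R(S,T)=\{\alpha\in R_0\mid\alpha\notin S\cup T\text{ and }S\cap T\cap\alpha^\perp=\emptyset\}. \]

\begin{lemm}\label{lem:trans}\leavevmode
\begin{enumerate}
\item If $\beta\notin J'$, then $C^n(S,T)\to C^n(S+\beta,T)$ is bijective for all $n$.
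\item If $\beta\notin J$, then $C^n(S,T)\to C^n(S,T+\beta)$ is bijective for $n=1$. It is injective for all $n$ if $I=I'$.
\item We have $O^1(S,T)=0$ unless $F=\Qp$ and $I=I'$. In that case, the map $O^1(\emptyset,\emptyset)\to O^1(S,T)$ is identified with the projection $k^{R_0}\to k^{R(S,T)}$.
\end{enumerate}
\end{lemm}

\begin{proof}
In (i) and (ii), the set $K$ is the same for both pairs.
In (i), both spaces are $\Ext^n_{P_{J'}}(i_K^{J'}\tau,\tau')$, and the map is the identity.

We prove (ii).
By Lemma \ref{lem:ind},
\[ C^n(S,T)=\Ext^n_{L_{J'}}(i_K^{J'}\LL(N_K,\tau),\tau'). \]
The transition map applies $i_{J'}^{J'+\beta}$ and composes with the surjection of Lemma \ref{lem:st}.
If $I\subseteq K$, then $\LL(N_K,\tau)=\tau$ is admissible, and that lemma applies.
Otherwise $\tau_{N_K}=0$ by (I2), so
\begin{equation}\label{CH1}
C^1(S,T)=\Hom_{L_{J'}}(i_K^{J'}\Hc_1(N_K,\tau),\tau'),
\end{equation}
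and we use the lemma in degree $0$.

We prove (iii).
We may assume $f=1$.
Suppose $O_\alpha\neq0$.
By \eqref{Oalpha}, (I2) and (I3), the set $K_\alpha$ contains $I\cup I'$, and the representation $e(\sigma')\otimes\St_{K_\alpha\setminus I'}$ of $L_{K_\alpha}$ is isomorphic to $\theta_\alpha e(\sigma)$, which is a twist of $e(\sigma)$ by a character.
Both are then left and right cuspidal, so $I=K_\alpha=I'$ and $\alpha\in R(S,T)$.
Conversely, $O_\alpha$ is a line for such $\alpha$.

The transition map sends $e_\alpha$ into $O_\alpha$ if $\alpha\notin J\cup J'$, and to zero otherwise.
It remains to see that the image is non-zero for $\alpha\in R(S,T)$.
A negative root of $P_{J'}\cap s_\alpha P_Js_\alpha$ is a root of $L_{J'}$ whose image under $s_\alpha$ is a root of $L_J$.
As $\alpha\notin J\cup J'$, it is fixed by $s_\alpha$, hence is a root of $L_{K_\alpha}=L_I$.
Therefore $P_{J'}\cap s_\alpha P_Js_\alpha=P_I\cap s_\alpha P_Is_\alpha$, and
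\[ \tau_{P_Js_\alpha P_{J'}}=i_I^{J'}(\sigma_{P_Is_\alpha P_I}). \]
The image of $e_\alpha$ is $i_I^{J'}(e_\alpha)$ followed by $i_I^{J'}\sigma'\to\tau'$.
Under Lemma \ref{lem:ind}, applied with $I+\alpha$ in place of $J$, it corresponds to the surjection $i_I^{J'}\theta_\alpha\sigma\to\tau'$, which is non-zero.
\end{proof}

The \emph{successors} of $(A,B')$ are the pairs $(A+\beta,B')$ for $\beta\in B$ and $(A,B'+\beta)$ for $\beta\in A'$.
For $\Phi\in\{C^1,X^1,O^1\}$, let $\Kc(\Phi)$ be the subspace of $\Phi(A,B')$ of elements which die at every successor.
Let $R$ be the set of linking roots, taken to be empty if $I\neq I'$.

\begin{prop}\label{prop:double}
Let $\epsilon=1$ if $I=I'$, $\sigma\cong\sigma'$ and $A'=A\sqcup\{\beta\}$ for some $\beta$, and let $\epsilon=0$ otherwise.
There are exact sequences
\[ 0\to k^\epsilon\to\Ext^1_G(\pi,\pi')\to\Kc(X^1)\to0,\qquad 0\to\Kc(C^1)\to\Kc(X^1)\to k^R. \]
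\end{prop}

\begin{proof}
Suppose $F=\Qp$ and $I=I'$.
A root $\alpha\in R(A,B')$ lies in $R(S,T)$ for no successor $(S,T)$ if and only if
\begin{equation}\label{link}
B\setminus\{\alpha\}\subseteq B'\cap\alpha^\perp\quad\text{and}\quad A'\setminus\{\alpha\}\subseteq A\cap\alpha^\perp.
\end{equation}
By \eqref{sameperp}, these roots are exactly the linking roots.
So $\Kc(O^1)=k^R$ in all cases, by Lemma \ref{lem:trans} (iii).
Since $O^0=0$, the second sequence follows.

Consider the complexes
\begin{gather*}
\cdots\to\bigoplus_{\beta\in B}V_\sigma(A+\beta)\to V_\sigma(A)\to\pi\to0,\\
0\to\pi'\to W_{\sigma'}(B')\to\bigoplus_{\beta\in A'}W_{\sigma'}(B'+\beta)\to\cdots
\end{gather*}
indexed by the subsets of $B$ and of $A'$.
They are exact by (I1), as each constituent other than $\pi$ (resp.\ $\pi'$) contributes the augmented complex of a non-empty simplex.
They give a spectral sequence converging to $\Ext_G^\bullet(\pi,\pi')$, in which $E_1^{j,n}$ is the sum of the $X^n(A\cup E,B'\cup E')$ over $E\subseteq B$ and $E'\subseteq A'$ with $\card E+\card E'=j$.
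Hence we have an exact sequence
\[ 0\to E_2^{1,0}\to\Ext^1_G(\pi,\pi')\to\Kc(X^1)\to E_2^{2,0}. \]
By (I1) and the full faithfulness of $i_I$, the space $X^0(S,T)$ vanishes unless $(I,\sigma)\cong(I',\sigma')$ and $S\cap T=\emptyset$.
In that case it equals $C^0(S,T)$, which is the line spanned by the natural map (Lemma \ref{lem:st}).
So the row $n=0$ vanishes unless $(I,\sigma)\cong(I',\sigma')$ and $A\subseteq A'$.
Its terms are then indexed by the pairs of disjoint subsets of $A'\setminus A$, and it is a tensor product of $\card(A'\setminus A)$ complexes $k\hookrightarrow k^2$.
Its cohomology is a line in degree $\card(A'\setminus A)$.
Thus $E_2^{1,0}=k^\epsilon$.

If $E_2^{2,0}\neq0$, then $B\setminus B'$ has two elements.
In that case $\Kc(C^1)=0$ by Lemma \ref{lem:trans} (i) and $R=\emptyset$ by \eqref{link}, so $\Kc(X^1)=0$.
\end{proof}

Call $(S,T)$ \emph{reduced} if $S\subseteq J'$ and $T\subseteq J$.
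For any pair, $(S\cap J',T\cap J)$ is reduced, and by Lemma \ref{lem:trans} the transition map is an isomorphism
\begin{equation}\label{reduce}
C^1(S\cap J',T\cap J)\xrightarrow{\ \sim\ }C^1(S,T).
\end{equation}

\subsection{Distinct Levi subgroups}\label{ssec:distinct}

\begin{lemm}\label{lem:distinct}
Assume $I\neq I'$, and let $(S,T)$ be a reduced pair with $C^1(S,T)\neq0$.
Then either $I'\subset I$ and $S=\emptyset$, or $I\subset I'$ and $T=\emptyset$.
\end{lemm}

\begin{proof}
Suppose first $I\not\subseteq J'$.
By \eqref{CH1} and (I3), we have $I'\subseteq K$, so $K=J'\subseteq J$ and $\tau'$ is a quotient of $\Hc_1(N_K,\tau)$.
By (L2), $G'_S$ acts trivially on the latter, hence on $\tau'$.
As $S$ is a union of components of $J'$ and $\tau'$ is left cuspidal, $S=\emptyset$.
Then $I'\subseteq J=I$.

Suppose next $I\subseteq J'$ and $I'\not\subseteq J$.
Then $K=J$ and $\RR_J\tau'=0$.
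By \eqref{emerton}, the space $C^1(S,T)=\Ext^1_{L_{J'}}(i_J^{J'}\tau,\tau')$ embeds in $\Hom_{L_J}(\tau,\HOrd\,\tau')$.
The group $N_J^-\cap L_{J'}$ lies in $G'_{I'}$, so it acts trivially on $\St_T$, as does the centre of $L_J$.
Hence $\HOrd\,\tau'=(\HOrd\,e(\sigma'))\otimes\St_T$, with $G'_T$ trivial on the first factor.
Lemma \ref{lem:isotypic} gives $T=\emptyset$, and then $I\subseteq J'=I'$.

In the remaining case, $J=J'$ and $C^1(S,T)=\Ext^1_{L_J}(\tau,\tau')$.
The conclusion is clear if $S$ or $T$ is empty.
If neither is, then, since $S\neq T$, there are distinct components $E_1\subseteq S$ and $E_2\subseteq T$ of $J$.
The group $H=G'_{E_1}$ acts trivially on $\tau$, and $\tau'^H=0$ by (I3).
Write $\tau'=\tau''\otimes\St_{E_2}$ with $\tau''$ trivial on $G'_{E_2}$.
By Lemma \ref{lem:H1} (i) and \eqref{tensor},
\[ C^1(S,T)=\Hom_{L_J}(\tau,\Hc^1(H,\tau'')\otimes\St_{E_2}). \]
This is zero by Lemma \ref{lem:isotypic}, a contradiction.
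\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{prop:double}, $\Ext^1_G(\pi,\pi')=\Kc(C^1)$.
By Lemma \ref{lem:trans}, this vanishes unless $B\subseteq B'\cup I'$ and $A'\subseteq A\cup I$.
By \eqref{reduce} and Lemma \ref{lem:distinct}, $C^1(S,T)=0$ unless $I,I'$ are nested and $S\cap T=\emptyset$.
This proves the vanishing statement.
Assume now that the conditions of the theorem hold.

If $I'\subset I$ and $S\cap T=\emptyset$, then \eqref{reduce} and Frobenius reciprocity give
\[ C^1(S,T)\cong C^1(\emptyset,T\cap I)=\Ext^1_{L_I}\bigl(\sigma,i^I_{I'\cup(T\cap I)}(e(\sigma')\otimes\St_{T\cap I})\bigr), \]
compatibly with the transition maps.
The successors with $S\cap T=\emptyset$ are the $(A,B'+\beta)$ for $\beta\in A'\cap I$.
So $\Kc(C^1)$ is the space $\Kc(X^1)$ attached to the representations $\sigma$ and $\pi_I(\sigma',A'\cap I)$ of $L_I$.
We conclude by Proposition \ref{prop:double} for $L_I$.

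If $I\subset I'$ and $S\cap T=\emptyset$, then likewise
\[ C^1(S,T)\cong C^1(S\cap I',\emptyset)=\Ext^1_{L_{I'}}\bigl(i^{I'}_{I\cup(S\cap I')}e(\sigma),\sigma'\bigr). \]
The relevant successors are the $(A+\beta,B')$ for $\beta\in B\cap I'$, and we conclude in the same way.
\end{proof}

\subsection{Equal Levi subgroups}\label{ssec:equal}

Assume $I=I'$ and put $L=L_I$.
For $E\subseteq\Delta_\sigma\cap\Delta_{\sigma'}$, put
\[ Y^n(E)=C^n(E,E)=\Ext^n_{L_{I\cup E}}(e(\sigma),e(\sigma')\otimes\St_E). \]
By Lemma \ref{lem:trans}, the map $Y^n(S\cap T)\to C^n(S,T)$ is bijective for $n=1$ and injective for $n=2$.
The exact sequence $0\to e(\sigma')\to i_I^{I+\beta}\sigma'\to e(\sigma')\otimes\St_\beta\to0$ has two consequences.
\begin{itemize}
\item[(a)] A class in $Y^n(\emptyset)=\Ext^n_L(\sigma,\sigma')$ dies in $Y^n(\beta)$ if and only if it is restricted from $\Ext^n_{L_{I+\beta}}(e(\sigma),e(\sigma'))$. For $n=1$, as $G'_\beta$ is perfect, this means that $Z'_\beta$ acts trivially on the extension.
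\item[(b)] A class in $X^1(S,\emptyset)=\Ext^1_{P_I}(V_\sigma(S),\sigma')$ dies in $X^1(S,\beta)$ if and only if it is restricted from $\Ext^1_{P_{I+\beta}}(V_\sigma(S),e(\sigma'))$.
\end{itemize}
In view of Proposition \ref{prop:double}, Theorem \ref{T3} follows from the next three propositions.

\begin{prop}
The space $\Kc(C^1)$ is the one described in Theorem \ref{T3} (ii).
\end{prop}

\begin{proof}
By Lemma \ref{lem:trans}, it vanishes unless $B\subseteq B'$ and $A'\subseteq A$.
It is then the kernel of $Y^1(D)\to\bigoplus_{\beta\in B\cup A'}Y^1(D+\beta)$.
For $E\neq\emptyset$, Lemma \ref{lem:H1} and \eqref{tensor} give
$Y^1(E)=\Hom_L(\sigma,\sigma'\otimes\Hc^1(G'_E,\St_E))$,
and this is zero if $\card E\geq2$.
This settles the case $D\neq\emptyset$, and (a) settles the case $D=\emptyset$.
\end{proof}

\begin{rema}
There is an exact sequence $0\to\Hom(Z'_\beta,k)\to\Hc^1(G'_\beta,\St_\beta)\to\Hc^2(G'_\beta,k)$.
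By Moore's theorem (\cite{Mo}), the topological fundamental group of $\SL_2(F)$ is the group of roots of unity in $F$.
Since smooth and continuous cohomology agree for reductive groups (\cite{Fu}), we have
\begin{equation}\label{moore}
\Hc^2(\SL_2(F),k)=0\quad\text{if }\omega\neq1.
\end{equation}
Thus $\Hc^1(G'_\beta,\St_\beta)=\Hom(F^\times,k)$ if $\beta\in\Delta^1$ and $\omega\neq1$.
\end{rema}

\begin{prop}
If $\alpha$ is a non-singular linking root, then $e_\alpha$ lies in the image of $\Kc(X^1)\to k^R$.
\end{prop}

\begin{proof}
Let $\psi$ be the character by which $\alpha^\vee(F^\times)$ acts on $\sigma$.
Using Lemmas \ref{lem:t} and \ref{lem:rk1}, define $t\in X^1(\emptyset,\emptyset)$ as the $P_I$-equivariant composite
\[ i_I\sigma\to i_I^{I+\alpha}\sigma=\sigma^\alpha\otimes q^*\Ic(\psi)\xrightarrow{\id\otimes q^*t_\psi}\theta_\alpha\sigma[1]\cong\sigma'[1]. \]
It lifts $e_\alpha$, so it suffices to show that $t$ dies at every successor $(S,T)$.
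As $\alpha\notin R(S,T)$, such a pair contains $(\alpha,\emptyset)$, or $(\emptyset,\alpha)$, or $(\beta,\beta)$ for some $\beta\in\alpha^\perp$.

In the first case $\psi=1$, and $V_\sigma(\alpha)$ maps to the constant functions in $\sigma^\alpha\otimes q^*\Ic(1)$.
So $t$ dies by Lemma \ref{lem:t} (i).

In the second case $\psi=\omega^2$, and $i_I^{I+\alpha}\sigma=e(\sigma')\otimes q^*(\Ic(\psi)\otimes(\omega^{-1}\circ\det))$ as representations of $P_{I+\alpha}$.
So $t$ dies by Lemma \ref{lem:t} (ii) and (b).

In the third case, the pull-back of $t$ to $V_\sigma(\beta)$ is the restriction to $P_I$ of the class defined in the same way from the representation $e(\sigma)$ of $L_{I+\beta}$.
So $t$ dies by (b).
\end{proof}

\begin{prop}
Let $\Sigma'$ be the set of singular linking roots.
The image of $\Kc(X^1)$ in $k^R$ meets $k^{\Sigma'}$ in a space of dimension $\nu$.
\end{prop}

\begin{proof}
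We may assume $\Sigma'\neq\emptyset$.
Then $F=\Qp$, $p$ is odd and $\sigma'=\sigma$.
A singular root does not lie in $\Delta_\sigma$.
By \eqref{link}, we have $B\subseteq B'$ and $A'\subseteq A$, and $D=\Delta_\sigma\setminus\alpha^\perp$ for every $\alpha\in\Sigma'$.
For $a\in k^{\Sigma'}$, put
\[ y(a)=\sum_{\alpha\in\Sigma'}a_\alpha\,\alpha^*c\cdot\id\in Y^2(\emptyset), \]
and let $M$ be the space of those $a$ for which $y(a)$ dies in $Y^2(D)$.
By \eqref{les}, \eqref{boundary} and the injectivity of $Y^2(D)\to C^2(A,B')$, an element $a$ lifts to $X^1(A,B')$ if and only if $a\in M$.
If $D\neq\emptyset$, then $C^1$ vanishes at all successors, so any such lift lies in $\Kc(X^1)$.
In that case it remains only to compute $M$.

\medskip\noindent\emph{Case $D=\emptyset$.}
By Proposition \ref{prop:relations}, $M$ has as a basis the $e_\alpha-e_{\alpha'}$ for the exceptional pairs $\{\alpha,\alpha'\}\subseteq\Sigma'$.
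We must lift these to $\Kc(X^1)$.
Both roots are orthogonal to $J=I\cup\Delta_\sigma$.
Let $\tau=e(\sigma)$ on $L_J$.
The self-extensions of $\tau$ given by the $\lambda_i\circ(\alpha-\alpha')$ are trivial on $G'_{\Delta_\sigma}$ and split over $L$, so they split.
Hence $(\alpha^*c-\alpha'^*c)\cdot\id_\tau=0$.
By \S\,\ref{ssec:rk1}, the pair $(\int_\alpha,-\int_{\alpha'})$ then extends to a $P_J$-equivariant morphism $\tau_\Omega\to\tau[1]$, where $\Omega=P_{J+\alpha}\cup P_{J+\alpha'}$.

For each $S\subseteq\Delta_\sigma$, restriction of functions to $P_{(I\cup S)+\alpha}\cup P_{(I\cup S)+\alpha'}$ makes $\tau_\Omega$ a $P_{I\cup S}$-equivariant quotient of $V_\sigma(S)$, compatibly as $S$ varies.
Taking $S=\emptyset$ gives a lift of $e_\alpha-e_{\alpha'}$ to $X^1(\emptyset,\emptyset)$.
Taking $S=\{\beta\}$ and using (b), we see that this lift dies at $(\beta,\beta)$ for all $\beta\in\Delta_\sigma$.
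Every successor contains such a pair.

\medskip\noindent\emph{Case $D=\{\beta\}$.}
The elements of $\Sigma'$ are neighbours of $\beta$, hence pairwise orthogonal.
Put $m_\alpha=-\langle\alpha,\beta^\vee\rangle$ and $n_\alpha=-\langle\beta,\alpha^\vee\rangle$, so that $\sum_{\alpha\in\Sigma'}m_\alpha n_\alpha\in\{1,2,3\}$.
Let $a\in M$ and $u=\sum a_\alpha m_\alpha^2$.
By (a), $y(a)$ is restricted from $L_{I+\beta}$.
The cocharacter $\mu_\alpha=2\alpha^\vee+n_\alpha\beta^\vee$ is central in $L_{I+\beta}$, so the contractions of $y(a)$ with $\mu_\alpha(x_0)$ and $\mu_\alpha(x_1)$ are restricted from $L_{I+\beta}$ as well.
By (a) again,
\begin{equation}\label{vanish}
\sum_{\gamma\in\Sigma'}a_\gamma\langle\gamma,\mu_\alpha\rangle\,\lambda_i\circ\gamma\quad\text{vanishes on }Z'_\beta\qquad(i=0,1).
\end{equation}
We have $\langle\gamma,\mu_\alpha\rangle=4\delta_{\alpha\gamma}-n_\alpha m_\gamma$.
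Evaluating \eqref{vanish} at $\beta^\vee(x_i)$ gives $4a_\alpha m_\alpha=n_\alpha u$.
Multiplying by $m_\alpha$ and summing, we get $(4-\sum m_\alpha n_\alpha)u=0$.

So $u=0$, except possibly when $p=3$ and $\sum m_\alpha n_\alpha=1$.
In that case $\beta$ is conjugate under the Weyl group to the element of $\Sigma'$, so $\beta\in\Delta^1$.
The pull-back of $y(a)$ by $\beta^\vee$ is $uc\cdot\id$, and it is restricted from $\SL_2(\Q_3)$, which acts trivially on $e(\sigma)$.
Taking a matrix coefficient and using \eqref{moore}, we find $u=0$ again.

Thus $a_\alpha m_\alpha=0$ for all $\alpha$.
If $a_\alpha\neq0$, then $p=m_\alpha=3$, so $\{\alpha,\beta\}$ is a component of $\Delta$ of type $G_2$ and $\Sigma'=\{\alpha\}$.
Then $\langle\alpha,\mu_\alpha\rangle=1$, and \eqref{vanish} says that $\alpha(Z'_\beta)\subseteq(\Qp^\times)^p$.
Conversely, this inclusion forces $p\mid m_\alpha$.
It also implies that the $\lambda_i\circ\alpha$ extend to $L_{I+\beta}$, so that $e_\alpha\in M$ by (a).

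\medskip\noindent\emph{Case $D=\{\beta,\gamma\}$.}
The Dynkin diagram has no cycle, so $\Sigma'=\{\alpha\}$ and $\beta\perp\gamma$.
The linear form $h\mapsto h(1)-h(s_\beta)-h(s_\gamma)+h(s_\beta s_\gamma)$ on $i_I^{I\cup D}1$ is $L$-invariant and factors through $\St_D$.
Together with restriction to $L$, it gives a map $Y^2(D)\to\Ext^2_L(\sigma,\sigma)$.
This map sends the image of $\alpha^*c\cdot\id$ to $\bigl((1-s_\beta)(1-s_\gamma)\alpha^*c\bigr)\cdot\id$.
The contraction of the latter with $\beta^\vee(x_0)$ and $\gamma^\vee(x_1)$ is $\pm4\langle\alpha,\beta^\vee\rangle\langle\alpha,\gamma^\vee\rangle$.
It is non-zero, as both pairings lie in $\{-1,-2\}$.
So $M=0$.

\medskip\noindent\emph{Case $\card D=3$.}
Here $\Sigma'=\{\alpha\}$, the set $D+\alpha$ has type $D_4$, and $D\subseteq\Delta^1$.
The character $\eta=2\alpha+\sum_{\beta\in D}\beta$ of $L$ is trivial on $Z'_\beta=\beta^\vee(\Qp^\times)$ for all $\beta\in D$, and each $\gamma\in D$ is trivial on $Z'_\beta$ for $\beta\in D\setminus\{\gamma\}$.
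Expand
\[ 4\alpha^*c=\Bigl(\lambda_0\circ\eta-\sum_{\beta\in D}\lambda_0\circ\beta\Bigr)\cup\Bigl(\lambda_1\circ\eta-\sum_{\beta\in D}\lambda_1\circ\beta\Bigr). \]
Each term omits some $\beta\in D$, and is then restricted from $L_{I+\beta}$.
By (a) it dies in $Y^2(\beta)$, hence in $Y^2(D)$.
So $M=ke_\alpha$.
\end{proof}

\begin{rema}
For $G=\PGL_2(\Q_2)$, Theorem \ref{T3} gives $\dim_k\Ext^1_G(\St,1)=2$, with one dimension from (i) and one from (iii).
The second comes from the vanishing of the map $\Ext^1_G(\Ind_Q^G1,1)\to\Ext^1_G(1,1)$, shown in the proof of Lemma \ref{lem:t}.
This map is also examined in \cite[\S\,1.2.3]{Tu}, whose computation we do not use.
\end{rema}

\end{document}
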